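# Exact results for inverse problems in mesoscopic physics: Determination of the disorder potential from quantum transport at a single energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the disorder potential of a two-dimensional electron system is uniquely determined by one map of the partial local density of states, covering the sample and an arbitrarily small patch of the drain. This holds for every smooth potential, at any disorder strength and for any number of channels. Under a nondegeneracy condition, the potential is also determined by the conductance measured in scanning gate microscopy with an extended tip. We derive error bounds that are linear in the error of the data, and convergent reconstructions that need no training.

## I. Introduction

Two nanostructures fabricated in the same way rarely have the same low-temperature conductance, because each has its own configuration of dopants and defects. A quantitative description of an individual device therefore requires its disorder potential, which is buried below the surface. Spatially resolved transport data are sensitive to this potential. Scanning Gate Microscopy (SGM) provides such data by recording the conductance while a charged tip moves over the sample [1,2]. Under suitable conditions, the SGM signal is related to the partial local density of states (PLDOS) [3,4].

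Percebois and Weinmann [5] showed that a neural network can estimate the complete potential from the PLDOS of a quantum point contact (QPC). For weak disorder drawn from a fixed ensemble, they obtained Pearson correlations above 0.99. The method was later extended to SGM maps, with an average correlation of 0.89 on simulated samples, and applied to an experiment [6]. Other learning and search algorithms have been used for SGM data [7] and for the local density of states [8]. These results are empirical. They do not tell whether two potentials can produce the same data, or how an error in the data limits the accuracy.

Uniqueness and stability theorems exist for related problems in medical imaging [9–11]. There, the data are the intensity of a coherent wave with prescribed boundary values, multiplied by the unknown coefficient. The recovery of a coherent free wave from its modulus has also been studied [12]. The transport problem is of a different kind. The PLDOS is an incoherent sum over several unknown waves, and the SGM response involves an indefinite combination of them, which vanishes along every interference fringe.

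In this work we show that both kinds of data determine the potential exactly. The waves in the clean drain can be read off from the data. The potential can then be eliminated from the Schrödinger equation, and the resulting closed equation has only one continuation into the sample. To our knowledge, these are the first uniqueness and stability theorems for either transport problem. All results are analytical.

Section II defines the model and the data. In Sec. III we extract the waves in the drain, and in Sec. IV we determine the potential and bound its error. Conclusions follow in Sec. V. The appendices contain the technical parts of the proofs.

## II. Description of the samples and of the transport data

### A. Geometry and scattering states

As in Ref. [5], a narrow source lead plays the role of the QPC. It is attached at $x=0$ to the rectangle $S=(0,L)\times(0,W)$. The drain $(L,\infty)\times(0,W)$ joins $S$ along the interface $I=\{L\}\times(0,W)$. We call the whole structure $\Omega$, and write $\Omega_+=(0,\infty)\times(0,W)$. The walls are hard.

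We use the effective-mass equation, of which the tight-binding model of Ref. [5] is a discretization. In units where $\hbar^2/2m^*=1$, it reads

$$\Delta\psi=(V-E)\psi. \tag{1}$$

All sample potentials $V$ are real, bounded, and zero in the leads. The Fermi energy $E>0$ is not a channel threshold of either lead. The source has $N\ge1$ open channels, with scattering states $\psi_1,\dots,\psi_N$ of unit incoming flux.

A special case is the ensemble of Ref. [5], where $N=3$ and

$$V_c=\sum_{j=1}^J c_j e_j\quad\text{in }S. \tag{2}$$

The $e_j$ are linearly independent sines and cosines, and the $c_j$ are Gaussian.

We use the following standard facts.

**(F1)** Solutions of Eq. (1) are locally in the Sobolev spaces $W^{2,p}$, $p<\infty$, and hence $C^1$. They are smooth ($C^\infty$) where $V$ is smooth, and real analytic in the leads.

**(F2)** Let a vector function $w\in H^2_{\rm loc}$ satisfy $|\Delta w|\le C(|w|+|\nabla w|)$ locally on a connected open set. If $w$ vanishes on a nonempty open subset, it vanishes on the whole set [13].

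**(F3)** For a nonzero real solution $f$, the points where $f=\nabla f=0$, called critical zeros, are isolated [14].

**(F4)** Scattering states exist and are bounded. They are unique if $V$ has no trapped mode, that is, no nonzero square-integrable solution at energy $E$. In that case the retarded Green operator $G$ is bounded from $L^2_s$ to $H^1_{-s}$ for $s>1/2$, where the index denotes the weight $(1+|x|)^s$ (see, e.g., Ref. [15]).

### B. Transport quantities

Up to a constant factor, the PLDOS is

$$\rho(\mathbf r)=\sum_{n=1}^N|\psi_n(\mathbf r)|^2. \tag{3}$$

An SGM tip at position $\mathbf R$ adds the potential $uU(\mathbf r-\mathbf R)$, with strength $u$ and a known profile

$$U(\mathbf r)=(r^2+d^2)^{-3/2}\quad\text{or}\quad U(\mathbf r)=e^{-r^2/d^2}. \tag{4}$$

The width $d>0$ is arbitrary. Whenever we discuss SGM, we assume that the potentials have no trapped mode in the absence of the tip.

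The dimensionless conductance is $T(\mathbf R,u)=N-\sum_{nn'}|\mathsf r_{nn'}(u)|^2$, where $\mathsf r$ is the symmetric reflection matrix. Green's identity gives

$$\mathsf r_{nn'}(u)=\mathsf r_{nn'}-iu\int_\Omega U\psi_n\psi^{u}_{n'},\qquad \psi^u_{n}=(1-uGU)^{-1}\psi_{n}, \tag{5}$$

with $U$ centered at $\mathbf R$. The first-order response [2,3] is therefore

$$\partial_uT(\mathbf R,0)=\int_\Omega U(\mathbf r-\mathbf R)K_T(\mathbf r)\,d^2r,\qquad K_T=-2\,\mathrm{Im}\sum_{nn'}\mathsf r^*_{nn'}\psi_n\psi_{n'}. \tag{6}$$

Write $\mathsf r=Z\,\mathrm{diag}(\sqrt{1-T_j})\,Z^{\mathsf T}$, with $Z$ unitary and transmission eigenvalues $T_j$. In terms of the eigenchannels $\chi_j=\sum_nZ^*_{nj}\psi_n$,

$$K_T=-4\sum_j\sqrt{1-T_j}\;\mathrm{Re}\,\chi_j\;\mathrm{Im}\,\chi_j. \tag{7}$$

If $T_j=0$, then $\mathrm{Im}\,\chi_j$ has no propagating part in either lead, so it vanishes. Hence only the partially transmitted channels, $0<T_j<1$, contribute. Their real and imaginary parts are linearly independent. Indeed, a wave $\sum_j a_j\chi_j$ with zero real part carries no current, whereas its current is $\sum_j|a_j|^2T_j$.

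Both $\rho$ and $K_T$ are thus *quadratic densities*

$$K(\mathbf r)=Q\big(F(\mathbf r),F(\mathbf r)\big). \tag{8}$$

Here $F=(f_1,\dots,f_m)$ is a vector of real bounded solutions of Eq. (1) vanishing on the walls, and $Q$ is a constant real symmetric bilinear form.

We can pass to a basis of the span of the $f_a$, diagonalize $Q$, and drop its null directions. We therefore always take the $f_a$ linearly independent and $Q$ nondegenerate. For the PLDOS, $Q$ can be chosen Euclidean, so that $\rho=|F|^2$.

Applying the Laplacian to Eq. (8) gives

$$(V-E)K=\tfrac12\Delta K-Q(\nabla F,\nabla F), \tag{9}$$

where the last term is summed over the two derivatives. That term is not a local function of the data. For example, for every harmonic function $\theta$, the wave $e^{i\theta}$ solves Eq. (1) locally with $V=E-|\nabla\theta|^2$, and all these waves have the same density. The missing information will come from the drain.

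## III. Extraction of the wave functions in the drain

We begin with the simpler problem of finding $F$ in the region where the potential vanishes.

**Lemma 1.** *Let $\Gamma(\mathbf r,\mathbf r')=\sum_{ab}A_{ab}f_a(\mathbf r)f_b(\mathbf r')$ be a finite sum, where $A$ is symmetric and the $f_a$ are bounded solutions in the drain that vanish on its walls. Then $K(\mathbf r)=\Gamma(\mathbf r,\mathbf r)$ on any nonempty open patch of the drain determines $\Gamma$.*

*Proof.* Put $k_\ell=\ell\pi/W$ and $\kappa_\ell=(E-k_\ell^2)^{1/2}$, with $\mathrm{Im}\,\kappa_\ell>0$ for evanescent modes. The mode expansion of $f_a$ is a sum of exponentials $e^{i\mathbf p\cdot\mathbf r}$, with

- $\mathbf p=(\pm\kappa_\ell,\pm k_\ell)$ for open modes, the two signs being independent;
- $\mathbf p=(\kappa_\ell,\pm k_\ell)$ for evanescent modes.

In both cases $\mathbf p\cdot\mathbf p=E$, without complex conjugation. The coefficients are odd under $p_y\to-p_y$, and the series converges absolutely for $x>L$. Thus

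$$\Gamma=\sum_{\mathbf p,\mathbf p'}\Gamma_{\mathbf p\mathbf p'}e^{i\mathbf p\cdot\mathbf r+i\mathbf p'\cdot\mathbf r'},\qquad K=\sum_{\mathbf P}K_{\mathbf P}e^{i\mathbf P\cdot\mathbf r},$$

where $\Gamma_{\mathbf p\mathbf p'}$ is symmetric and $K_{\mathbf P}$ is its sum over $\mathbf p+\mathbf p'=\mathbf P$.

We first check that the data fix the $K_{\mathbf P}$. By linearity, suppose that $K=0$ on the patch. By analyticity it vanishes on the whole drain. Since the series is even and $2W$-periodic in $y$, the terms with a given $P_y$ sum to zero separately. Only finitely many of them have $\mathrm{Im}\,P_x$ below any given bound. If some were nonzero, let $\beta$ be their smallest $\mathrm{Im}\,P_x$. Multiplying by $e^{\beta x}$ and letting $x\to\infty$ would give a nonzero trigonometric polynomial tending to zero, which is impossible.

Next, a sum $\mathbf P\ne0$ determines the unordered pair $\{\mathbf p,\mathbf p'\}$. Write $\mathbf p,\mathbf p'=\mathbf P/2\pm\boldsymbol\eta$. Then $\mathbf P\cdot\boldsymbol\eta=0$, so $\boldsymbol\eta=t(-P_y,P_x)$ for some complex $t$, and

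$$(t^2+\tfrac14)\,\mathbf P\cdot\mathbf P=E.$$

Because $E\neq0$, this fixes $t$ up to its sign. We obtain

$$\Gamma_{\mathbf p\mathbf p'}=\frac{K_{\mathbf p+\mathbf p'}}{2-\delta_{\mathbf p\mathbf p'}}\quad(\mathbf p+\mathbf p'\ne0),\qquad \Gamma_{\mathbf p,-\mathbf p}=-\tfrac12K_{(0,2p_y)}. \tag{10}$$

The second formula follows from the first by reversing the sign of $p_y'$. ∎

The two-to-one property of sums of points on a circle is familiar from Fourier analysis [16]. Here it extends to evanescent waves, and no nonresonance condition on the $\kappa_\ell$ is needed.

Now let two potentials $V,V'$ have nonzero quadratic densities, represented by $(F,Q)$ and $(F',Q')$, that agree on a patch of the drain. Lemma 1 gives

$$Q(F(\mathbf r),F(\mathbf r'))=Q'(F'(\mathbf r),F'(\mathbf r')) \tag{11}$$

throughout the drain. By (F2), the components of $F$ remain linearly independent there, so the vectors $F(\mathbf r')$ span $\mathbb R^m$. Since $Q$ is nondegenerate, the left-hand sides of Eq. (11), as functions of $\mathbf r$, span the same space as the components of $F$. The same holds for $F'$.

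Consequently $F=\Lambda F'$ in the drain for an invertible matrix $\Lambda$, and Eq. (11) gives $Q'=Q(\Lambda\cdot,\Lambda\cdot)$. Replacing $F'$ by $\Lambda F'$, we may assume

$$Q'=Q,\qquad F'=F\ \text{ in the drain}. \tag{12}$$

## IV. Determination of the complete disorder potential

We now carry the equality (12) into the sample. We apply the result to the PLDOS and to the conductance, and then discuss the accuracy of the two determinations.

### A. Continuation from the drain into the sample

Suppose that $K=K'$ on a connected open set $O\subset\Omega_+$ that meets the drain. Put $w=F-F'$ and $v=V-V'$. Subtracting the two versions of Eq. (9) gives $vK=-Q(\nabla F+\nabla F',\nabla w)$. Locally on $O$, we therefore have

$$\Delta w=(V'-E)w+vF,\qquad |vK|\le C|\nabla w|. \tag{13}$$

Where $K\ne0$, we can eliminate $v$:

$$|\Delta w|\le C|w|+C\frac{|F|}{|K|}\,|\nabla w|. \tag{14}$$

Away from the zeros of $K$, (F2) applies. For positive $Q$, this step parallels Sampson's uniqueness theorem for harmonic maps [17]. The difficulty is that the zeros of $K$ can cut the sample into pieces.

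We call a point $\mathbf r_0$ *passable* in either of two cases:

1. $K(\mathbf r_0)\ne0$.
2. The potentials are smooth near $\mathbf r_0$, and there is a smooth function $\sigma$ with $\sigma(\mathbf r_0)=0$ and $\nabla\sigma(\mathbf r_0)\ne0$ such that, near $\mathbf r_0$,

$$K\ne0\ \text{ wherever }\sigma\ne0,\qquad |\sigma|\,|F|\le C|K|. \tag{15}$$

**Lemma 2.** *Let Eq. (13) hold on a connected open set of passable points. If $w$ vanishes on a nonempty open subset, then $w=0$ and $v=0$ (almost everywhere) on the whole set.*

The proof is in App. A.

### B. Potential reconstruction from the PLDOS

**Theorem 1.** *Let $\rho$ and $\rho'$ be the PLDOS of $V$ and $V'$ at the same energy.*

*(a) If $\rho=\rho'>0$ on a connected open set $O\subset\Omega_+$ that meets the drain, then $V=V'$ almost everywhere in $O$.*

*(b) If $V$ and $V'$ are smooth in $S$, and $\rho=\rho'$ on $S$ and on some nonempty open patch of the drain, then $V=V'$.*

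Part (b) places no condition on the zeros of $\rho$ and allows a jump of the potential at the interface. It covers every member of the ensemble (2), whatever its amplitude. If trapped modes are present, the theorem holds for any choice of the scattering states.

*Proof.* Part (a) follows from Eq. (12) and Lemma 2.

In part (b), analyticity in the drain and continuity give $\rho=\rho'$ on $\Omega_+$. There is a point of $I$ where $\rho>0$. Otherwise the outgoing wave $\psi_1$ would vanish on $I$, all its mode amplitudes in the drain would be zero, and (F2) would give $\psi_1=0$. Choose a small disc around this point on which $\rho>0$.

Every point of $S$ that is not a critical zero of $f_1$ is passable. Indeed, if $\rho$ vanishes there, we take $\sigma=f_1$ and use $|f_1||F|\le|F|^2=\rho$. By (F3), these points and the disc form a connected open set. It meets the drain and is dense in $S$, so Lemma 2 gives $V=V'$. ∎

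When the disorder is surrounded by a clean region, the potential can be computed by an explicit iteration. Suppose that $|V|\le M$ and that $V$ vanishes outside a smooth domain $D$. We assume that $\overline D\subset S$, that $\Omega\setminus\overline D$ is connected, and that $\rho>0$ on $\overline D$.

First, compute $\Gamma$ from Eq. (10) and factor it as $F(\mathbf r)\cdot F(\mathbf r')$. This gives $F$ in the drain, up to an irrelevant orthogonal transformation.

Second, let $\mathcal A$ be the set of real vector functions $X\in H^2_{\rm loc}(\Omega)$ that equal $F$ in the drain and solve $(\Delta+E)X=0$ outside $\overline D$. These conditions are linear and involve only known quantities.

Third, define on $D$

$$\mathcal V[X]=\left[E+\frac{\frac12\Delta\rho-|\nabla X|^2}{\rho}\right]_M,\qquad \mathcal N[X]=(\mathcal V[X]-E)\,\Pi X. \tag{16}$$

Here $[\,\cdot\,]_M$ truncates to the interval $[-M,M]$, and $\Pi$ projects onto the ball of radius $\sqrt{\rho(\mathbf r)}$. Finally, set

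$$b^2=E+M+\sup_D\frac{|\Delta\rho|}{2\rho},\qquad \|g\|_b^2=\int_D|g|^2e^{4b^2r^2}\,d^2r.$$

**Theorem 2.** *Start from any $X_0\in\mathcal A$, and let $X_{k+1}$ minimize $\|\Delta X-\mathcal N[X_k]\|_b$ over $X\in\mathcal A$. Each of these linear least-squares problems has a unique solution, and*

$$\big\|\sqrt\rho\,(\mathcal V[X_k]-V)\big\|_b\le\frac12\left(\frac9{16}\right)^k\|\Delta(X_0-F)\|_b. \tag{17}$$

The proof, in App. B, applies the Carleman contraction method [18] to the closed equation $\Delta F=\mathcal N[F]$.

### C. Determination of the potential from conductance maps

The PLDOS is not directly measured. The next result concerns the conductance itself and does not use any approximate relation between the two.

**Theorem 3.** *Suppose that $V$ and $V'$ give the same conductance $T(\mathbf R,u)$ for all $\mathbf R$ in a nonempty open scan window and all $u$ in a nonempty open interval. Then $V=V'$ under any one of the following conditions, in which the eigenchannels and $K_T$ are those of $V$.*

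*(a) Both potentials are smooth in $\Omega_+$, and exactly one eigenchannel is partially transmitted.*

*(b) Both potentials are smooth in $\Omega_+$, and the points of $\Omega_+$ where $K_T=\nabla K_T=0$ are isolated.*

*(c) The difference $V-V'$ is real analytic in $S$, and $K_T$ does not vanish identically on $I$.*

*The conclusion also holds if only the weak-tip maps $\partial_uT(\mathbf R,0)$ agree on the window.*

The window can be arbitrarily small, and the interval can consist entirely of strongly invasive tips. Case (a) includes every single-channel contact with conductance strictly between 0 and 1.

*Proof.* By (F4) and the decay of $U$, the operator $GU$ is compact on $L^2_{-1}$. The analytic Fredholm theorem and Eq. (5) show that $T(\mathbf R,u)$ extends to a meromorphic function of $u$, regular at $u=0$. Its values on an interval therefore determine $\partial_uT(\mathbf R,0)$.

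The convolution (6) is real analytic in $\mathbf R$, because $K_T$ is bounded and the integral converges locally uniformly for complex $\mathbf R$ with $|\mathrm{Im}\,\mathbf R|<d/2$. Extending the kernels by zero outside $\Omega$, we get $U*(K_T-K_T')=0$ in the whole plane.

The Fourier transforms of the profiles (4) are $(2\pi/d)e^{-dk}$ and $\pi d^2e^{-d^2k^2/4}$, which have no zeros. By Wiener's Tauberian theorem, the translates of $U$ span a dense subspace of $L^1(\mathbb R^2)$. Hence $K_T=K_T'$. In all three cases this kernel is nonzero, so Eqs. (12) and (13) hold with $O=\Omega_+$.

*Case (c).* Apply Lemma 2 to a disc around a point of $I$ on which $K_T\ne0$. Then $V-V'$ vanishes on an open part of $S$, and by analyticity on all of $S$.

*Case (b).* A zero with $\nabla K_T\ne0$ is passable, with $\sigma=K_T$. Removing the remaining isolated zeros leaves $\Omega_+$ connected, so Lemma 2 applies.

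*Case (a).* By Eq. (7), $K_T$ is a nonzero multiple of $f_1f_2$. Remove from $\Omega_+$ the isolated critical zeros of $f_1$ and $f_2$. A remaining point where just one factor vanishes is passable, with $\sigma$ equal to that factor. A point near which the two nodal lines coincide is passable with $\sigma=f_1$, because $f_2/f_1$ is then smooth and nonzero.

The other common zeros form a relatively closed subset $B$ of the nodal lines of $f_1$. It contains no arc, since the two nodal lines would coincide along such an arc. Near each point of $B$, the two sides of the nodal line are therefore joined through a point outside $B$. Thus $B$ is nowhere dense and does not separate locally, so its complement is connected. Lemma 2 applies to this dense set. ∎

Case (c) covers almost every sample of the ensemble (2), in the following sense. Suppose that the clean structure has no trapped mode and has a partially transmitted channel. Its kernel $K_T$ is analytic in $\Omega_+$, and nonzero there by Lemma 1. It can therefore vanish identically on $x=L$ only for isolated lengths $L$.

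For any other $L$, choose a point of $I$ where the clean kernel is nonzero. By the analytic Fredholm theorem, the value of $K_T$ at that point is meromorphic in $c$, and trapped modes occur only on a set of measure zero. Since this value is nonzero at $c=0$, it is nonzero with probability one.

### D. Error bounds and comparison with the neural-network approach

**Theorem 4.** *(a) Let $V$ have no trapped mode. Let $O$ be a connected open set that meets the drain and has compact closure in $\Omega_+$, with $\rho>0$ on $\overline O$. For every compact $D\subset O$ and every $M$, there is a constant $C$ such that*

$$\|V'-V\|_{L^2}\le C\,\|\rho'-\rho\|_{H^2(O)} \tag{18}$$

*whenever $V'-V$ is supported in $D$ and $|V'-V|\le M$.*

*(b) Let $\mathcal C$ be a compact set of coefficient vectors in Eq. (2), none of which has a trapped mode. For every $\delta>0$, there are finitely many points $\mathbf r_i\in(0,L+\delta)\times(0,W)$ and a constant $C$ such that*

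$$|c-c'|\le C\max_i|\rho_c(\mathbf r_i)-\rho_{c'}(\mathbf r_i)|\qquad(c,c'\in\mathcal C). \tag{19}$$

*(c) Suppose in addition that, for every $c\in\mathcal C$, all $T_j$ lie in $(0,1)$ and $K_T\not\equiv0$ on $I$. Then any open scan window contains finitely many tip positions $\mathbf R_i$, and there are constants $C,u_0>0$, such that*

$$|c-c'|\le\frac{C}{|u|}\max_i|\delta T_c(\mathbf R_i,u)-\delta T_{c'}(\mathbf R_i,u)| \tag{20}$$

*for $c,c'\in\mathcal C$ and $0<|u|\le u_0$. Here $\delta T=T(\mathbf R,u)-T(\mathbf R,0)$ is the exact conductance change.*

The proof is in App. C. Part (a) does not require $V'$ to be close to $V$, smooth, or described by finitely many parameters. Part (c) uses a single SGM image with finitely many pixels, taken at one finite tip strength.

For the ensemble of Ref. [5], suppose that each pixel has an error of at most $\eta$. By Eq. (19), every $c'\in\mathcal C$ that fits the data within $\eta$ satisfies $|c-c'|\le2C\eta$. For a given nonconstant potential, the Pearson coefficient then obeys $1-r_{\rm P}=O(\eta^2)$. Once a strip of the drain is included in the map, the accuracy has no intrinsic ceiling. Equation (20) gives the corresponding statement for SGM.

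These bounds also yield a reconstruction when the disorder fills the whole rectangle. Alberti and Santacesaria [19, Sec. 3] consider a smooth map of finitely many parameters that obeys such a bound on a neighborhood of a compact set. For exact data, they show that a finite grid search followed by Landweber iteration converges geometrically to the true parameters. Our hypotheses are open conditions on $c$, so Theorem 4 holds on a neighborhood of $\mathcal C$. Their algorithm thus applies to both kinds of data.

## V. Conclusions

We have shown that the reconstruction observed with neural networks in Refs. [5,6] has an exact counterpart. One PLDOS map that includes a patch of the drain determines any smooth potential, with no restriction on its strength, its statistics, or the number of channels. Under the conditions of Theorem 3, the conductance measured with an extended tip does so as well. For band-limited disorder, finitely many pixels suffice and the error is linear in the noise.

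The results concern coherent continuum transport at zero temperature and zero magnetic field, with a known tip profile. The constants and pixel numbers in Theorem 4 come from compactness arguments. They are not explicit and may be large, particularly for a wide tip or a small scan window. Theorem 2 assumes exact data, and its continuation through the clean region is ill-conditioned. We therefore make no claim about numerical performance relative to a trained network on noisy images. Quantitative estimates of the constants would be the next step toward such a comparison.

## Appendix A: Continuation across nodal lines

### 1. A weighted inequality

Write $\partial=(\partial_x-i\partial_y)/2$ and $\bar\partial=(\partial_x+i\partial_y)/2$. For a smooth real $\Phi$ and a compactly supported vector function $g\in H^1$, one has the classical Carleman inequality

$$\int|\bar\partial g|^2e^\Phi\ge\frac14\int(\Delta\Phi)\,|g|^2e^\Phi. \tag{A1}$$

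To verify it, put $\varphi=e^{\Phi/2}g$ and $\mathsf a=\bar\partial-\frac12(\bar\partial\Phi)$. The left-hand side equals

$$\|\mathsf a\varphi\|^2=\|\mathsf a^\dagger\varphi\|^2+\langle\varphi,[\mathsf a^\dagger,\mathsf a]\varphi\rangle,$$

and $[\mathsf a^\dagger,\mathsf a]=\Delta\Phi/4$.

### 2. Proof of Lemma 2

The interior of the zero set of $w$ is open and nonempty. We show that it is relatively closed. Let $\mathbf r_0$ be a passable point in its closure. If $K(\mathbf r_0)\ne0$, Eq. (14) and (F2) give $w=0$ near $\mathbf r_0$.

Otherwise, the curve $\sigma=0$ divides a neighborhood of $\mathbf r_0$ into two connected sides, on each of which $K\ne0$. By (F2), $w$ vanishes on one entire side, say $\sigma<0$. Since $w$ is smooth, it vanishes to infinite order on the curve. On the other side, Eqs. (14) and (15) give

$$|\Delta w|\le C\left(|w|+|\nabla w|/\sigma\right).$$

Unique continuation with this type of singularity was studied by Mazzeo [20]. In two dimensions, the following direct argument suffices.

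Set $g=(\partial w,\,w/\sigma)$ for $\sigma>0$. Since $\bar\partial\partial w=\Delta w/4$ and $|\bar\partial w|=|\partial w|$, we have

$$|\bar\partial g|\le C_1|g|/\sigma. \tag{A2}$$

Shrink the neighborhood so that $|\nabla\sigma|^2-\sigma\Delta\sigma\ge\gamma>0$ on it. Within it, choose a closed disc that touches the curve at $\mathbf r_0$ and otherwise lies in $\sigma<0$. If $\mathbf r_1$ is its center, then $h=-\ln|\mathbf r-\mathbf r_1|$ is harmonic on $\sigma\ge0$ and has a strict maximum on that set at $\mathbf r_0$.

Take $\Phi=-\tau\ln\sigma+\lambda h$. Then $\Delta\Phi\ge\tau\gamma/\sigma^2$ for every $\lambda$. Fix $\tau$ such that $\tau\gamma/4\ge2C_1^2+1$.

Let $\zeta$ be a smooth cutoff supported in the neighborhood and equal to 1 near $\mathbf r_0$. We apply Eq. (A1) to $\zeta g$. The singular weight is admissible: one first cuts off at $\sigma\sim\epsilon$, and the resulting error tends to zero with $\epsilon$ because $g$ vanishes to infinite order. Using Eq. (A2), we find

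$$\int_{\sigma>0}\zeta^2|g|^2\sigma^{-\tau-2}e^{\lambda h}\le2\int_{\sigma>0}|\bar\partial\zeta|^2|g|^2\sigma^{-\tau}e^{\lambda h}. \tag{A3}$$

On the support of the right-hand integrand, $h\le h_1$ for some $h_1<h(\mathbf r_0)$. Dividing by $e^{\lambda h_1}$ and letting $\lambda\to\infty$ forces $\zeta g=0$ wherever $h>h_1$. Thus $w=0$ near $\mathbf r_0$.

By connectedness, $w$ vanishes on the whole set. Equation (13) then gives $vK=0$. Near a passable point, $K$ vanishes at most on a curve, so $v=0$ almost everywhere. ∎

## Appendix B: Convergence of the iteration

By (F2), every $X\in\mathcal A$ equals $F$ outside $\overline D$. Hence $\mathcal A=F+H^2_0(D)$.

For real $w\in H_0^2(D)$, apply Eq. (A1) with $\Phi=4b^2r^2$, first to $g=w$ and then to $g=\partial w$. This gives

$$\|w\|_b\le\frac{\|\nabla w\|_b}{4b},\qquad\|\nabla w\|_b\le\frac{\|\Delta w\|_b}{4b}. \tag{B1}$$

In particular, $\Delta$ is injective on $H_0^2(D)$ and has closed range, so each minimizer exists and is unique.

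Equation (9) gives $\mathcal V[F]=V$ and $\mathcal N[F]=\Delta F$. As a function of $\nabla X$, the quantity $\mathcal V[X]$ equals $-M$ for $|\nabla X|\ge b\sqrt\rho$. Its Lipschitz constant is therefore at most $2b/\sqrt\rho$. Also, $\Pi$ does not increase distances, and $|\mathcal V-E|\le b^2$. With $w=X-F$, we obtain

$$\sqrt\rho\,|\mathcal V[X]-V|\le2b|\nabla w|,\qquad|\mathcal N[X]-\mathcal N[F]|\le b^2|w|+2b|\nabla w|. \tag{B2}$$

Put $w_k=X_k-F$. By construction, $\Delta w_{k+1}$ is the orthogonal projection of $\mathcal N[X_k]-\mathcal N[F]$ onto $\Delta H^2_0(D)$. Equations (B1) and (B2) give

$$\|\Delta w_{k+1}\|_b\le\left(\tfrac1{16}+\tfrac12\right)\|\Delta w_k\|_b,\qquad \|\sqrt\rho\,(\mathcal V[X_k]-V)\|_b\le\tfrac12\|\Delta w_k\|_b.$$

This proves Theorem 2. ∎

## Appendix C: Derivation of the error bounds

We follow the established route from uniqueness and linearized uniqueness to stability [19,21].

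### 1. Uniqueness for the linearized problem

Let $v\in L^2$ vanish in the leads. Let $\omega$ solve $\Delta\omega=(V-E)\omega+vF$, vanish on the walls, and be bounded in the drain. Suppose that $Q(F,\omega)=0$ on a connected open set $O$ that meets the drain and on which $K\ne0$. We claim that $v=0$ on $O$.

The symmetric kernel

$$Q(F(\mathbf r),\omega(\mathbf r'))+Q(\omega(\mathbf r),F(\mathbf r'))$$

has zero diagonal on a patch of the drain, so it vanishes throughout the drain by Lemma 1. Choosing $m$ points $\mathbf r$ at which the $F(\mathbf r)$ form a basis shows that $\omega=\Lambda F$ in the drain, for a constant matrix $\Lambda$. Substituting back shows that $\Lambda$ is antisymmetric with respect to $Q$.

Thus $w=\omega-\Lambda F$ vanishes in the drain, solves the same equation as $\omega$, and satisfies $Q(F,w)=0$ on $O$. The Laplacian of this last identity gives $vK=-2Q(\nabla F,\nabla w)$. These are Eqs. (13) with $V$ in place of $V'$, and (F2) gives $w=0$ and $v=0$ on $O$.

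For the PLDOS, the $2N$ components of $(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$ may be linearly dependent. We then rotate this vector into the form $(F,0)$. The variation of the zero components does not contribute to the first variation of $\rho$, so the argument applies unchanged.

### 2. Proof of Theorem 4(a)

If Eq. (18) fails, there are admissible $V_k$ with

$$\epsilon_k=\|V_k-V\|_{L^2}>0,\qquad\|\rho_k-\rho\|_{H^2(O)}\le\epsilon_k/k.$$

The $\epsilon_k$ are bounded, so $\rho_k\to\rho$ uniformly on $D$. The vectors $\psi^{(k)}$ of scattering states are therefore uniformly bounded on $D$. They satisfy

$$\psi^{(k)}=\psi+G(V_k-V)\psi^{(k)}. \tag{C1}$$

By interior elliptic regularity, we can pass to a subsequence for which $\psi^{(k)}$ converges in $C^1(\overline O)$ and $V_k$ converges weak-$*$ in $L^\infty$ to some $V_\infty$. The limit of Eq. (C1) defines scattering states of $V_\infty$ whose PLDOS equals $\rho$ on $O$. Theorem 1(a) gives $V_\infty=V$, and hence $\psi^{(k)}\to\psi$.

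Write $F_k=(\mathrm{Re}\,\psi^{(k)},\mathrm{Im}\,\psi^{(k)})$, and similarly $F$. Set

$$v_k=(V_k-V)/\epsilon_k,\qquad\omega_k=(F_k-F)/\epsilon_k.$$

Along a further subsequence, $v_k$ converges weakly in $L^2(D)$ to some $v$. Since $G$ is compact from $L^2(D)$ to $H^1(O)$, the $\omega_k$ converge strongly in $H^1(O)$ to the vector $\omega$ formed from the real and imaginary parts of $G(v\psi)$.

Subtracting the two versions of Eq. (9) gives

$$\rho\,v_k=\frac{\frac12\Delta(\rho_k-\rho)-(V_k-E)(\rho_k-\rho)}{\epsilon_k}-\nabla(F_k+F)\cdot\nabla\omega_k.$$

The right-hand side converges strongly in $L^2(O)$, and $\rho$ has a positive lower bound. Thus $v_k\to v$ strongly, and $\|v\|_{L^2}=1$.

On the other hand, $(F_k+F)\cdot\omega_k=(\rho_k-\rho)/\epsilon_k\to0$, so $F\cdot\omega=0$ on $O$. Section C 1 gives $v=0$, a contradiction. ∎

### 3. Proof of Theorem 4(b) and (c)

Choose a dense sequence of points in $(0,L+\delta)\times(0,W)$ for part (b), or in a bounded open part of the scan window for part (c). Define $d_i(c,u)=\rho_c(\mathbf r_i)$ or $d_i(c,u)=\delta T_c(\mathbf R_i,u)/u$, respectively. By Eq. (5) and the Neumann series, each $d_i$ is real analytic near $\mathcal C\times\{0\}$.

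If the assertion fails, then for every large $n$ there are $c_n\ne c_n'$ in $\mathcal C$ and $0<|u_n|<1/n$ such that

$$\max_{i\le n}|d_i(c_n,u_n)-d_i(c_n',u_n)|<|c_n-c_n'|/n.$$

Pass to a subsequence with $c_n\to c$, $c_n'\to c'$, and $(c_n-c_n')/|c_n-c_n'|\to\xi$, where $|\xi|=1$. Then $d_i(c,0)=d_i(c',0)$ for all $i$. Theorem 1(b) or Theorem 3(c) gives $c=c'$.

Dividing the inequality by $|c_n-c_n'|$ now shows that the derivative of every $d_i(c,0)$ in the direction $\xi$ vanishes. Denote this derivative by a dot, and put $v=\sum_j\xi_je_j$.

In part (b), we have $\dot\rho=2F\cdot\dot F=0$ on $(0,L+\delta)\times(0,W)$, and we take $\omega=\dot F$.

In part (c), the deconvolution in the proof of Theorem 3 gives $\dot K_T=0$. Since all $T_j$ lie in $(0,1)$, the vector $F=(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi)$ has independent components, and the form $Q$ defined by Eq. (6) is nondegenerate. We take $\omega=\dot F+\frac12Q^{-1}\dot QF$, so that $2Q(F,\omega)=\dot K_T=0$.

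In both cases $\Delta\omega=(V_c-E)\omega+vF$. We apply Sec. C 1 to a small disc around a point of $I$ where the density is nonzero. It follows that $v$ vanishes on an open part of $S$, and by analyticity on all of $S$. This contradicts $|\xi|=1$. ∎

## References

[1] M. A. Topinka *et al.*, Nature **410**, 183 (2001).

[2] R. A. Jalabert, W. Szewc, S. Tomsovic, and D. Weinmann, Phys. Rev. Lett. **105**, 166802 (2010).

[3] V. Gasparian, T. Christen, and M. Büttiker, Phys. Rev. A **54**, 4022 (1996).

[4] O. Ly, R. A. Jalabert, S. Tomsovic, and D. Weinmann, Phys. Rev. B **96**, 125439 (2017).

[5] G. J. Percebois and D. Weinmann, Phys. Rev. B **104**, 075422 (2021); arXiv:2106.11623.

[6] G. J. Percebois, A. Lacerda-Santos, B. Brun, B. Hackens, X. Waintal, and D. Weinmann, SciPost Phys. **15**, 242 (2023); arXiv:2308.13372.

[7] C. da Cunha *et al.*, "Machine learning methods for background potential estimation in 2DEGs," arXiv:2310.07089.

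[8] N. Paul, A. Ma, and K. P. Nuckolls, "Reconstructing the Hamiltonian from the local density of states using neural networks," arXiv:2509.09604.

[9] F. Triki, Inverse Problems **26**, 095014 (2010).

[10] G. Bal, K. Ren, G. Uhlmann, and T. Zhou, Inverse Problems **27**, 055007 (2011).

[11] G. Alessandrini, arXiv:1404.1275; M. Choulli and F. Triki, arXiv:1511.03091.

[12] P. Jaming and S. Pérez-Esteva, "The phase retrieval problem for solutions of the Helmholtz equation," arXiv:1703.03742.

[13] T. Carleman, Ark. Mat. Astr. Fys. **26B**, No. 17 (1939); N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

[14] P. Hartman and A. Wintner, Amer. J. Math. **75**, 449 (1953).

[15] C. I. Goldstein, Trans. Amer. Math. Soc. **135**, 1 (1969).

[16] A. Zygmund, Studia Math. **50**, 189 (1974).

[17] J. H. Sampson, Ann. Sci. École Norm. Sup. **11**, 211 (1978).

[18] L. Baudouin, M. de Buhan, and S. Ervedoza, SIAM J. Numer. Anal. **55**, 1578 (2017); L. H. Nguyen, arXiv:2203.12694.

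[19] G. S. Alberti and M. Santacesaria, "Infinite-dimensional inverse problems with finite measurements," arXiv:1906.10028.

[20] R. Mazzeo, Amer. J. Math. **113**, 25 (1991).

[21] P. Stefanov and G. Uhlmann, J. Funct. Anal. **256**, 2842 (2009).
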